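\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\textbf{Definition}}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\def\Pic{\operatorname{Pic}}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\KK{\mathbb K}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\def\cR{\mathcal R}
\def\sA{\mathsf A}
\def\sB{\mathsf B}
\def\sC{\mathsf C}
\def\eps{\varepsilon}
\def\row#1{\langle #1\rangle}

\begin{document}

\title[Curves with many triple points on a $K3$ surface]{On the existence of curves with many triple points and $D_k$-singularities on a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study curves in $|nH|$ on a general primitively polarized $K3$ surface $(S,H)$ of genus $p\geq 3$ with a prescribed list of singularities of types $A_k$ and $D_k$. The list may contain any number of ordinary triple points. We show that such a curve exists, as a regular point of its equisingular deformation locus, if and only if the expected dimension is non-negative. For $n=1$ there is no further hypothesis. For $n\geq 2$ we assume that each Milnor number is at most $cn(p-1)$, for an absolute constant $c>0$, or else that the singularities other than nodes have small total Milnor number. The curves are obtained by gluing local models, defined by Belyi maps, along the double curve of a degenerate $K3$ surface.
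\end{abstract}

\maketitle

\section{Introduction}
Let $(S,H)$ be a complex $K3$ surface with an ample and indivisible line bundle of degree $H^2=2p-2$. These pairs have an irreducible moduli space of dimension $19$, and we are interested in the general one. The linear system $|nH|$ has dimension $p_a(nH)=n^2(p-1)+1$. A simple singularity of Milnor number $k$ is expected to impose $k$ conditions on it. We call a curve \emph{regular} if the conditions imposed by its singularities are independent (see Section \ref{notation}). For a list $\Sigma$ of simple singularities, let $\mu(\Sigma)$ be the sum of the Milnor numbers, and let $\nu(\Sigma)$ be the same sum with the nodes left out. A regular curve with singularities $\Sigma$ can exist only if $\mu(\Sigma)\leq\dim|nH|$.
\begin{trivlist}
\item[\hspace\labelsep{\bf Problem 1}]
{\em Is the inequality $\mu(\Sigma)\leq\dim|nH|$ also sufficient?}
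\end{trivlist}
For nodes the answer is yes, by the existence theorem of Chen \cite{C} and the regularity theorem of Tannenbaum \cite{T}. Galati and Knutsen \cite[Theorem 1.1]{GK} gave a positive answer for lists of $A_k$-singularities with $\nu\leq n(p-1)+1$ if $p$ is odd and $\nu\leq n(p-2)+2$ if $p$ is even. Their bound is smaller by one for $(p,n)=(3,2),(4,2)$. This settles the case of double points in $|H|$. Galati \cite[Theorem 1.1]{G} gave a positive answer for \emph{one} ordinary triple point together with $A_k$-singularities. She assumes $(p,n)\neq(4,1)$, and $\nu\leq n(p-1)$ if $p$ is odd, $\nu\leq n(p-2)+1$ if $p$ is even. Hyperplane sections with a triple point in genus $4$ were then found in \cite{GK2}. In all these results the bound on $\nu$ is linear in $n$, while $\dim|nH|$ is quadratic. Keilen and Tyomkin \cite{KT} obtained sufficient conditions of quadratic order for arbitrary singularities. Their method places the singularities at general points, where a triple point costs at least six conditions instead of four, so it does not reach the bound of Problem 1.

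The proofs in \cite{C,GK,G} degenerate $S$ to a union of two rational surfaces. In \cite{GK,G} the singularities other than nodes come from one or two points of the double curve. A reduced limit curve meets the double curve in only about $np$ points, which explains the linear bounds. We are led to a second problem.
\begin{trivlist}
\item[\hspace\labelsep{\bf Problem 2}]
{\em Suppose that the limit curve is allowed to contain the double curve with high multiplicity. Can one turn all the parameters of the linear system into prescribed singularities?}
\end{trivlist}
In Section \ref{gluing} we construct local models carrying any list of $A_k$ and $D_k$-singularities (Lemma \ref{blocks}). We then show how to glue them without losing a parameter (Theorem \ref{glue}). In Section \ref{K3} we distribute a given list among the models and deduce our main result.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $(S,H)$ be a general primitively polarized $K3$ surface of genus $p\geq3$, let $n\geq1$, and let $\Sigma$ be a list of singularities of types $A_k$, $k\geq1$, and $D_k$, $k\geq4$. Assume that one of the following holds:
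\begin{itemize}
\item[(a)] $n=1$;
\item[(b)] every member of $\Sigma$ has Milnor number at most $c\,n(p-1)$;
\item[(c)] $\nu(\Sigma)\leq n(p-1)+1$, with strict inequality if $(p,n)=(3,2)$.
\end{itemize}
Then $|nH|$ contains a reduced irreducible curve $C$ whose singularities are exactly those of $\Sigma$, and which is a regular point of its equisingular deformation locus, if and only if
$$\mu(\Sigma)\leq\dim|nH|=n^2(p-1)+1.$$
The singularities of $C$ can be smoothed independently.
\end{theorem}

Case (c) contains the existence theorems of \cite{GK} and \cite{G}. Cases (a) and (b) give regular curves with $\lfloor p_a(nH)/4\rfloor$ triple points, the largest possible number, for all but finitely many pairs $(p,n)$; see Corollary \ref{triple}. What remains open of Problem 1 is stated in Remark \ref{open}.

Several ideas come from earlier work. Our models extend the deformations of a tacnode used in \cite{CH,C,GK} and the deformation of a space quadruple point found in \cite{G}. The gluing follows the principle of Shustin's patchworking \cite{Sh}, and the decomposition into rows is close to the floor decompositions of \cite{BM}. Lemma \ref{addfibre} is a variant of the argument in the appendix of \cite{MM}.

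\section{Notation and terminology}\label{notation}
The singularities $A_k$ and $D_k$ have equations $w^2=z^{k+1}$ and $z(w^2-z^{k-2})=0$. Their Milnor and Tjurina numbers equal $k$, and $D_4$ is the ordinary triple point. From now on a \emph{list} is a finite list of singularities of these types. We write $d(\Sigma)$ for the number of members of type $D$, and we put
$$s(\Sigma)=\sum_{A_k\in\Sigma}(k-1)+\sum_{D_k\in\Sigma}(k-4)\ \leq\ \mu(\Sigma)-4d(\Sigma).$$

Let $C\in|L|$ be a reduced curve on a $K3$ surface $S$, and let $T^1_C$ be the sum of the Tjurina algebras of its singular points. We say that $C$ is \emph{regular of type $\Sigma$} if its singularities are exactly those of $\Sigma$ and $H^0(S,L)\to T^1_C$ is surjective. Surjectivity means that the equisingular deformation locus $ES(C)\subset|L|$ is smooth of codimension $\mu(\Sigma)$ at $[C]$. By versality \cite{GLS}, one can then smooth any of the singular points and keep the others, and the new curve is again regular.

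\begin{lemma}\label{general}
Let $C\in|L|$ be regular of type $\Sigma$, with $h^1(L)=0$. Then $C$ is irreducible. If $L=nH$ with $H$ indivisible and $H^2=2p-2>0$, then the general polarized $K3$ surface of genus $p$ has a regular curve of type $\Sigma$ in $|nH|$.
\end{lemma}
\begin{proof}
The conductor ideal $\mathcal I$ contains the Tjurina ideal, so $h^1(\mathcal I\otimes L)=0$. The quotient of $\mathcal I\otimes L$ by $\cO_S$ is the canonical sheaf of the normalization $\tilde C$. Hence $H^1(\omega_{\tilde C})$ injects into $H^2(\cO_S)=\CC$, and $C$ is irreducible.

In the second statement $H$ is therefore nef and big, and it is ample on a general deformation of $(S,H)$. The sections of $L$ extend to every small deformation. By regularity and versality, $C$ extends with its singularities. Finally, the existence of a regular curve of type $\Sigma$ is a constructible condition on the moduli space.
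\end{proof}

\begin{lemma}\label{addfibre}
Let $H$ be an indivisible line bundle of degree $2p-2$ on a $K3$ surface, and let $nH\sim C'+\Gamma$. Assume that $C'$ is irreducible and regular of type $\Sigma'$, with $C'^2>0$ and $\mu(\Sigma')=\dim|C'|$. Assume that $\Gamma$ is an irreducible curve of arithmetic genus $1$ with a node, meeting $C'$ transversally. Then the general polarized $K3$ surface of genus $p$ has a regular curve in $|nH|$ whose singularities are $\Sigma'$ and $C'\cdot\Gamma$ further nodes.
\end{lemma}
\begin{proof}
Let $Z$ be the Tjurina scheme of $C'+\Gamma$ with one point of $C'\cap\Gamma$ removed. The bundle $nH$ is nef and big, and $Z$ has length $\mu(\Sigma')+C'\cdot\Gamma=h^0(nH)-1$.

A section of $nH$ vanishing on $Z$ has $C'\cdot\Gamma+1$ zeros on the normalization of $\Gamma$, where its degree is $C'\cdot\Gamma$. So it vanishes on $\Gamma$. Since $C'$ is regular and $\mu(\Sigma')=\dim|C'|$, the section is a multiple of the equation of $C'+\Gamma$. Thus $Z$ imposes independent conditions.

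It follows that $C'+\Gamma$ extends to the small deformations of $(S,H)$, keeping the singularities in $Z$. On a deformation of Picard number one the remaining node is smoothed, since otherwise the curve would have a component of self-intersection zero. We conclude as in Lemma \ref{general}.
\end{proof}

\section{How to obtain curves with many singularities on a smooth surface}\label{gluing}
We begin with the local models. Consider Laurent polynomials
$$\varphi=\sA(z)y^{-1}+\sB(z)+\kappa\,\sC(z)y,$$
where $\kappa\in\CC^*$ and $\sA,\sB,\sC$ are monic of degrees $a,b,c$, with $a+c<2b$. The affine group acts on them: substitute $\alpha z+\beta$ for $z$, and rescale $y$ and $\varphi$ to make the polynomials monic again. This multiplies $\kappa$ by $\alpha^{a+c-2b}$.

\begin{definition}
We call $\varphi$ a \emph{block} of type $\Sigma$ and \emph{shape} $(a,b,c)$ if $a+b+c=\mu(\Sigma)+1$ and the following hold.
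\begin{itemize}
\item[(B1)] The singularities of the curve $\varphi=0$ in $\CC\times\CC^*$ are exactly those of $\Sigma$.
\item[(B2)] $\sA,\sB,\sC$ have simple roots, and a root of two of them is a root of all three.
\item[(B3)] The first order variations of $(\sA,\sB,\sC,\kappa)$ surject onto $T^1_{\varphi=0}$, and the kernel is the tangent space to the orbit of the affine group.
\end{itemize}
\end{definition}

\begin{lemma}\label{blocks}
Let $\Sigma$ be a non-empty list and $d=d(\Sigma)$. Let $a,c\geq d$ be integers such that $l=a+c-2d$ satisfies $2l\leq s(\Sigma)+1$. Then there is a block of type $\Sigma$ and shape $(a,\,\mu(\Sigma)+1-a-c,\,c)$.
\end{lemma}
\begin{proof}
Attach to the $i$-th member of $\Sigma$ the number $m_i=k+1$ if it is $A_k$, and $m_i=k-2$ if it is $D_k$. Then $\sum(m_i-2)=s(\Sigma)$. So we may write $l=\sum l_i$ with $l_i\geq0$ and $m_i-2l_i\geq1$.

Take a plane tree with vertices of valencies $m_i-2l_i$ and with $2+s(\Sigma)-2l\geq1$ further vertices of valency one. It exists because these valencies add up to twice the number of vertices minus two. At the $i$-th vertex attach $l_i$ loops, each bounding an empty face. The resulting plane graph has $b_1=\mu(\Sigma)-3d+1-l$ edges.

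By Riemann's existence theorem \cite[Chapters 1 and 2]{LZ}, the graph defines a rational function $\psi(z)$ of degree $2b_1$, branched only over $0,1,\infty$. It has a double zero on each edge. It takes the value $1$ at the vertices, with multiplicity equal to the valency. It has a simple pole in each loop and one further pole, which we put at infinity. Dividing the simple poles into two groups, we write
$$\psi=\frac{\sB_1^2}{4\kappa\sA_1\sC_1},\qquad \deg\sA_1=a-d,\quad\deg\sB_1=b_1,\quad\deg\sC_1=c-d,$$
with monic polynomials. Let $z_i$ be the $i$-th vertex, and let $T$ be the product of the $z-z_i$ over the members of type $D$. Put
$$g=\sA_1y^{-1}+\sB_1+\kappa\sC_1y,\qquad\varphi=Tg.$$
Then $\varphi$ has the required shape and satisfies (B2). The discriminant of $g$ is $\sB_1^2-4\kappa\sA_1\sC_1=4\kappa\sA_1\sC_1(\psi-1)$. So $g=0$ has one singular point $w^2=(z-z_i)^{m_i}$ over each $z_i$ and no others. The line $z=z_i$ meets $g=0$ only at that point. This proves (B1).

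The variations form a space of dimension $\mu(\Sigma)+2$. So for (B3) it is enough to show that a variation $\dot\varphi$ lying in all the Tjurina ideals is tangent to the orbit. On a line $z=z_i$ contained in $T=0$, the Tjurina ideal restricts to the ideal of $g$, which has a double root there. Thus $\dot\varphi$ is proportional to $g$ on that line. Hence $\dot\varphi=\dot Tg+T\dot g$, where $\deg\dot T<d$ and $\dot g$ comes from a variation of $(\sA_1,\sB_1,\sC_1,\kappa)$.

Near a singular point write $\dot\varphi=\partial(\varphi)+h\varphi$, with $\partial$ a vector field. As $T$ and $g$ are coprime,
\begin{equation}\label{split}
\dot g-\partial(g)\in(g),\qquad\dot T-\partial(T)\in(T).
\end{equation}
By the first relation, $\dot\psi$ vanishes to order at least $m_i-1$ at $z_i$. It also vanishes at the roots of $\sB_1$, has at most double poles at the roots of $\sA_1\sC_1$, and is $O(\psi)$ at infinity. Therefore $\dot\psi/\psi'$ is a polynomial of degree at most one.

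After subtracting a vector tangent to the orbit we have $\dot\psi=0$, and hence $\dot g=0$. Now $\partial$ is tangent to $g=0$, so it vanishes at the singular point. The second relation in \eqref{split} shows that $\dot T$ vanishes at the roots of $T$. So $\dot T=0$.
\end{proof}

The blocks of shape $(0,b,0)$ are the deformations of the tacnode in \cite{GK}. The block of type $D_4$ and shape $(1,3,1)$ is the one found in \cite{G}.

\medskip
We now describe the families on which blocks will be glued. Let $\cX$ be a smooth fourfold, flat and projective over the germ $(\CC^2,0)$ with coordinates $(t,\rho)$. The fibres over $t\neq0$ are $K3$ surfaces. The divisor $t=0$ is a transversal union $\cR_1\cup\cR_2$, locally trivial over the $\rho$-line. The central fibre is $\cX_0=R_1\cup R_2$, where the $R_i$ are rational surfaces meeting along a smooth elliptic curve $E$, anticanonical in both. Each $R_i$ is fibred in rational curves over $\PP^1$, with fibre class $F_i$. Since $F_i\cdot E=2$, the fibration defines an involution $\iota_i$ of $E$. Let $v$ and $v'$ be equations of $\cR_2$ and $\cR_1$, with $vv'=t$.

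Let $\cL$ be a line bundle on $\cX$, and put
$$q=\cL\cdot F_1,\qquad J=\lfloor q/2\rfloor,\qquad\cL_j=\cL(-j\cR_2),\qquad\delta_j=\deg\cL_j|_E\quad(0\leq j\leq J).$$
We assume the following:
\begin{itemize}
\item $q=1$ or $q\geq3$, all $\delta_j$ are positive, and $\cL|_{R_2}$ is a multiple of $F_2$;
\item if $q$ is even, $\cL_J|_{R_1}$ is a multiple of $F_1$;
\item if $q$ is odd, $R_1=\PP^1\times\PP^1$.
\end{itemize}
The integers $0,\dots,J$ are the \emph{rows}. The row $0$, and the row $J$ when $q$ is even, are \emph{half rows}. The others are \emph{full rows}. For a full row put $\ell_j=\delta_j$ and $V_j=H^0(E,\cL_j)$. For a half row put $\ell_j=\delta_j/2$, and let $V_j\subset H^0(E,\cL_j)$ be the pull-back of $H^0(\PP^1,\cO(\ell_j))$ under the fibration of $R_2$ (for the row $0$) or of $R_1$ (for the row $q/2$).

\begin{lemma}\label{lift}
We have $H^1(\cX_0,\cL_j)=0$ for every row $j$. There is a linear map $P\mapsto\tilde P$ from $V_j$ to $H^0(\cX,\cL_j)$ with $\tilde P|_E=P$.
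\end{lemma}
\begin{proof}
We have $h^1(R_2,\cL_0)=h^1(R_1,\cL_J)=0$. Moreover $\cL_j(-E)$ is $\cL_{j-1}$ on $R_2$ and $\cL_{j+1}$ on $R_1$. Since $\delta_j>0$, induction gives $h^1(R_i,\cL_j)=0$ for all rows. Restriction to $E$ is then surjective from $R_2$ if $j>0$, and from $R_1$ if $j<J$. If $q$ is odd it is also surjective from $R_1$ for $j=J$, because $\cL_J(-E)$ has degree $-1$ on $F_1$. So every $P\in V_j$ extends to $\cX_0$, and the Mayer--Vietoris sequence gives the vanishing. The vanishing allows us to extend sections from $\cX_0$ to $\cX$.
\end{proof}

Our curves will be defined by sums $\sum\lambda_jv^j\tilde P_j$. The three polynomials of a block will be formed by zeros of three consecutive $P_j$. At the first and last rows the sequence of the $P_j$ continues by reflection. The following terminology records this.

A \emph{site} is an orbit $[x,i]$ in $E\times\ZZ$ of the group generated by
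$$(x,i)\mapsto(\iota_2x,-i)\quad\text{and}\quad(x,i)\mapsto(\iota_1x,q-i).$$
Its row $\row i$ is the distance from $i$ to $q\ZZ$. A site of a full row is a point of $E$, and a site of a half row is a fibre of $E\to\PP^1$.

\begin{definition}\label{plan}
A \emph{plan} consists of the following blocks. If $J=0$ there is only the main block.
\begin{itemize}
\item For each row $j$, a \emph{main block}, whose shape satisfies $b\geq2\max(a,c)$, and $a\geq1$ if $j$ is a half row.
\item For each main block, $\sigma^-\leq a/5$ lower and $\sigma^+\leq c/5$ upper \emph{satellites}. These are blocks of type $D_4$ and shape $(1,3,1)$. In a half row $\sigma^-=0$.
\item For each row $j$, a \emph{link}, which is a block of shape $(2,b_j,2)$ with $b_j\geq5$.
\end{itemize}
The type of the plan is the union of the types of its blocks. The blocks are grouped into \emph{clusters}, each with a sequence of multiplicities $(m_i)_{i\in\ZZ}$. Multiplicities not listed are zero.
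\begin{itemize}
\item The \emph{main cluster} of row $j$ consists of the main block and its satellites. It has
$$(m_{j-3},\dots,m_{j+3})=(\sigma^-,3\sigma^-,a,b,c,3\sigma^+,\sigma^+),$$
with $a$ replaced by $a-1$ in a half row.
\item The \emph{even chain} consists of the links of the even rows. It has $m_j=b_j$ and $m_{j+1}=2$ for every even row $j$.
\item The \emph{odd chain} consists of the links of the odd rows. It has $m_0=2$, and $m_j=b_j$, $m_{j+1}=2$ for every odd row $j$.
\end{itemize}
The \emph{load} of row $j$ is the sum of the $m_i$ with $\row i=j$ over all clusters, where the multiplicity $m_0$ of the odd chain counts as $1$. The plan is \emph{balanced} if each row $j$ has load $\ell_j$.
\end{definition}

The main blocks carry most of the singularities. The links use up the parameters $\lambda_j$, which would otherwise be lost. The satellites serve to balance plans in which triple points predominate.

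In each cluster the indices with $m_i>0$ form an interval $i_0<i<i_1$. We call them \emph{occupied}. Suppose that the cluster is assigned a point $x\in E$. Define $x_h$, for $h\in\ZZ$, by $x_0=x$, with $x_h=\iota_1x_{h-1}$ for odd $h$ and $x_h=\iota_2x_{h-1}$ for even $h$. Let $\Phi_h$ be the fibre, of $R_1$ or of $R_2$ respectively, through $x_{h-1}$ and $x_h$. We say that $\Phi_h$ has \emph{position} $hq/2$. Note that $[x,i]=[x_h,\row i]$ when $hq/2\leq i\leq(h+1)q/2$.

The \emph{fibres of the cluster} are the $\Phi_h$ with position in the open real interval $(i_0,i_1)$. Its \emph{points} are the $x_h$ such that $[hq/2,(h+1)q/2]$ meets that interval. For the odd chain we omit $\Phi_0$ and $x_{-1}$.

\begin{definition}
A \emph{placement} of a balanced plan assigns a point of $E$ to each cluster so that the following hold.
\begin{itemize}
\item[(P1)] The points of each cluster are distinct. The odd chain is assigned a fixed point of $\iota_2$.
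\item[(P2)] The sites $[x,i]$, over all clusters and all occupied $i$, are distinct. None of them is a site $[x,i_0]$ or $[x,i_1]$ of a cluster, except for the site $[x,-1]$ of the odd chain.
\item[(P3)] For each full row $j$, the divisor $\sum_{\row i=j}m_i[x,i]$, summed over all clusters, belongs to the linear system of $\cL_j|_E$.
\item[(P4)] Regard (P3) as a system of linear equations on $E$ in the points assigned to the main clusters of the full rows. Its integer matrix $\Pi$ has non-zero determinant.
\end{itemize}
The family $\cX$ is \emph{adapted} to the placement if:
\begin{itemize}
\item for the main cluster of a half row $j$, the fibre in position $j$ has two components;
\item the fibre $\Phi_0$ of the even chain is a reduced chain of three curves, which splits for $\rho\neq0$ into two fibres with one node each, at a distance of order exactly $\rho$;
\item all other fibres of clusters, and the fibre $\Phi_0$ of the odd chain, are smooth.
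\end{itemize}
\end{definition}

Let $\KK$ be the algebraic closure of $\CC((u))$, with an absolute value such that $|u|<1$. We set $\rho=u$, take for $t$ a positive power of $u$, and denote by $X$ the resulting $K3$ surface over $\KK$.

\begin{theorem}\label{glue}
Suppose that a balanced plan of type $\Sigma$ has a placement to which $\cX$ is adapted. Then, for a suitable power $t$ of $u$, the surface $X$ contains a regular curve of type $\Sigma$ in $|\cL|$.
\end{theorem}

Before the proof we set up coordinates. Since the plan is balanced and (P3) holds, there are $P_j^0\in V_j$ vanishing exactly at the occupied sites, with multiplicities $m_i$. The double zero of $P^0_0$ at the fixed point of $\iota_2$ comes from a simple zero on $\PP^1$. We consider sections
$$f=\sum_{j=0}^J\lambda_jv^j\tilde P_j\in H^0(X,\cL),\qquad\lambda_0=1,$$
where $P_j$ reduces to $P_j^0$ and the ratios $\eta_j=\lambda_{j-1}/\lambda_j$ satisfy
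$$|t|<|\eta_1|<\dots<|\eta_J|<1.$$
If $J=0$ put $\eps_0=t^2$. If $J\geq1$ put
$$\eps_0=(t/\eta_1)^2,\qquad\eps_j=\eta_j/\eta_{j+1}\quad(0<j<J),\qquad
\eps_J=\begin{cases}\eta_J^2&q\text{ even},\\ \eta_J&q\text{ odd}.\end{cases}$$
The $\eps_j$ can be any elements of absolute value less than one such that
\begin{equation}\label{relation}
\prod_j\eps_j^{\omega_j}=t^2,
\end{equation}
where $\omega_j=1$ for half rows and $\omega_j=2$ for full rows.

At a point of $E$, take formal coordinates $z,v,v',\rho$ on $\cX$ and substitute $v'=t/v$. Write $\|\cdot\|$ for the Gauss norm of a power series in $z$. We obtain $f=\sum_{j\in\ZZ}g_j(z)v^j$ with
\begin{equation}\label{local}
\begin{array}{ll}
\|g_j-\lambda_jP_j\|<|\lambda_j|&\text{for }0\leq j\leq J,\\[2pt]
\|g_j\|\leq|\lambda_J|&\text{for }j>J,\\[2pt]
\|g_j\|\leq|t|^{-j}&\text{for }j<0.
\end{array}
\end{equation}
More precisely, the error $g_j/\lambda_j-P_j$ is a power series in $z$, the coefficients of the $P_i$ and the quantities $t,\rho,\eta_i,t/\eta_i$. It vanishes when these last quantities do. The next lemma joins these expansions along a cluster.

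\begin{lemma}\label{chart}
Let $\Phi$ be the union of the fibres and points of a cluster. If one of the fibres is reducible, let $i^*$ be its position and $e+1$ its number of components. Otherwise let $e=0$ and let $i^*$ be any occupied index. The points of $X$ reducing to $\Phi$ form a surface
$$yy'=G(z),\qquad|z|<1,\quad|y|<\alpha,\quad|y'|<\alpha',$$
on which, in a suitable trivialization of $\cL$,
$$f=\sum_{i\geq i^*}f_i(z)y^{i-i^*}+\sum_{i<i^*}f_i(z)y'^{\,i^*-i}.$$
Moreover the following hold.
\begin{enumerate}
\item Up to a unit, $G$ is $1$, $z$ or $z(z-\beta u)$ with $|\beta|=1$, according as $e=0,1,2$.
\item For $i_0\leq i\leq i_1$ we have $f_i=\Lambda_iU_iW_i$, where $\Lambda_i\in\KK^*$, $U_i$ is a unit of norm one and $W_i$ is a Weierstrass polynomial of degree $m_i$. Up to a fixed unit and an error as in \eqref{local}, $U_iW_i$ is the germ of $P_{\row i}$ at the site $[x,i]$. For occupied $i$,
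$$\Lambda_{i-1}\Lambda_{i+1}/\Lambda_i^2=\eps_{\row i}.$$
There is one exception. For the odd chain $f_{-1}$ is just a constant times a unit, and the ratio at $i=0$ is $t/\eta_1$.
\item The region $|y|\leq|\Lambda_{i_1-1}/\Lambda_{i_1}|$, $|y'|\leq|\Lambda_{i_0+1}/\Lambda_{i_0}|$ lies within the bounds $\alpha,\alpha'$. On it the terms of index $i>i_1$ are strictly smaller than the term $i_1$, and those of index $i<i_0$ are strictly smaller than the term $i_0$, unless they vanish.
\end{enumerate}
\end{lemma}
We call the region in (3) the \emph{core} of the cluster.
\begin{proof}
Let $\hat\cX$ be the completion of $\cX$ along $\Phi$. Let $Z_0,\dots,Z_w$ be the components of $t=0$ in $\hat\cX$, in order of decreasing position. Thus $Z_1,\dots,Z_{w-1}$ contain the fibres. By (P1) these fibres are transversal to $E$. So local parameters on the bases of the fibrations glue to a function $z$ on the central fibre of $\hat\cX$. Its zero locus $\Phi^+$ is the chain $\Phi$ with a formal disc attached at each end. Since $H^1(\Phi^+,\cO)=0$, the function $z$ lifts to $\hat\cX$, which becomes a flat family of nodal curves over $\CC[[z,t,\rho]]$. If a line bundle on $\hat\cX$ has no $H^1$ on $\Phi^+$, all its sections on $\Phi^+$ lift.

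The bundle $\cO(-\sum hZ_h)$ has degree zero on the smooth fibres. If $e=0$, there is therefore a function $Y$ with divisor $\sum hZ_h$. We put $Y'=t^w/Y$, $G=1$ and $s=0$.

Suppose that $Z_s$ contains a reducible fibre. Then the bundle has degrees $1$ and $-1$ on the first and last components of that fibre, and degree zero elsewhere. Let $Y$ be a section which generates it on the part of $\Phi^+$ before the first node of that fibre. Define $Y'$ symmetrically, using $\cO(-\sum(w-h)Z_h)$. As functions on $\Phi^+$, $Y$ and $Y'$ are parameters on the two discs. So every function on $\hat\cX$ is a power series in $Y,Y',z,t,\rho$. Write $YY'=t^w(G+Yg+Y'g')$ with $G\in\CC[[z,t,\rho]]$. Replacing $Y,Y'$ by $Y-t^wg'$, $Y'-t^wg$ and iterating, we reach $YY'=t^wG$.

In both cases put $y=Y/t^s$ and $y'=Y'/t^{w-s}$. If $e>0$, then on each fibre of $Z_s$ the function $y$ has a simple pole at one point of the double curve and vanishes at the other. The same holds for $y'$ with the points exchanged. So $yy'$ is a non-zero constant on a smooth fibre, and $y,y'$ are local coordinates at the node of a two-component fibre. Thus $G|_{t=0}$ vanishes exactly at the singular fibres, and simply at those with two components. If $e=2$ we shall have $|t|\leq|u|^3$, so the two roots of $G$ stay at distance $|u|$. After a translation of $z$ this gives (1).

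The contraction of $\Phi$ maps $\hat\cX$ properly and birationally onto the hypersurface $YY'=t^wG$. Over $\KK$ the target is smooth by (1), and $X$ contains no $(-1)$-curve. So the map is an isomorphism over $\KK$. The bounds $\alpha,\alpha'$ are given by $|Y|,|Y'|<1$.

A twist of $\cL$ by a combination of the $Z_h$ has degree zero on every component of $\Phi$, so it is trivial. If $e>0$, we take the twist which equals $\cL_{\row{i^*}}$ along the reducible fibre. This gives the expansion of $f$.

At each point of the cluster, $y$ or $y'$ is a unit times a power of $t$ times $v^{\pm1}$. So the expansion restricts there to one of the form \eqref{local}. Now $\cL$ has degree $0$ on a fibre of $R_2$ and degree $q$ on a fibre of $R_1$. Hence a monomial of order $j$ in $v$ at one end of the fibre has order $-j$, respectively $q-j$, at the other end. This is the rule defining sites. So \eqref{local} and (P2) give the first part of (2), with $\Lambda_i$ equal to $\lambda_{\row i}$ times a power of $t$.

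The term of row $j$ has norm $|\lambda_j|$ along $R_1\setminus E$ and norm $|\lambda_jt^j|$ along $R_2\setminus E$. Passing from one fibre to the next changes $|y|$ by a factor $|t|$. This gives the ratios in (2). For the odd chain, the divisor of $\tilde P^0_0|_{R_2}$ near $x$ is a smooth fibre tangent to $E$. So $\partial\tilde P^0_0/\partial v'\neq0$ at $x$, and $g_{-1}$ is $t$ times a unit.

Finally, two consecutive terms of index in $[i_0,i_1]$ have the same Gauss norm at a value of $|y|$ which is attained over $\Phi$. The Gauss norms are strictly log-concave on the indices belonging to the points of the cluster. By \eqref{local}, the terms beyond these indices are strictly smaller than the extreme ones, since $|v|,|v'|<1$ at the two end points. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
{\em Step 1. The polynomials $W_i$ can be prescribed.} Let $P_j$ vary in an affine hyperplane of $V_j$ through $P_j^0$ not containing $0$. For the odd chain and for the main cluster of each full row, introduce one more unknown $\zeta$, and replace $z$ by $z+\zeta$. Consider the map sending all these unknowns to the non-leading coefficients of all the $W_i$. Its source and target both have dimension $\sum\ell_j+1$, or $\ell_0$ if $J=0$.

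We claim that its differential at $u=0$ is injective. Along a vector in the kernel, each multiple zero of each $P_j$ moves as a whole, as it would if the point of its cluster moved with velocity $\dot\zeta$. The double zero of $P_0$ at the fixed point of $\iota_2$ cannot move in this way, because $P_0$ comes from $\PP^1$. So $\dot\zeta=0$ for the odd chain. The other $\dot\zeta$ vanish by Abel's theorem and (P4). Then the divisors of the $P_j$ are stationary, which proves the claim.

By the formal inverse function theorem we may prescribe arbitrary Weierstrass polynomials $W_i$ of degrees $m_i$. The $P_j$ and the $\zeta$ are then power series in their coefficients and in $u,\eta_j,t/\eta_j$.

\smallskip
{\em Step 2. Choice of the $\eps_j$ and the $W_i$.} If $J=0$ take $t=u$. If $J\geq1$ take
$$t=u^{\sum\omega_j(b_j-2)},\qquad\eps_j=\gamma_ju^{2b_j-4},\qquad|\gamma_j|=1.$$
Then \eqref{relation} becomes
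\begin{equation}\label{gamma}
\prod_j\gamma_j^{\omega_j}=1.
\end{equation}
Give each block a \emph{radius}, which is a rational power of $u$. The links have radius $\varrho=u$. The main block of row $j$ and its upper satellites have radii $\varrho$ and $\varrho'$, where
$$|\varrho|^{2b-a-c}=|\eps_j|,\qquad|\varrho'|^4=|\eps_{\row{j+2}}|\,|\varrho|^{c-5\sigma^++4}.$$
Since $c\geq5\sigma^+$, we have $|\varrho'|<|\varrho|$. Here and below, lower satellites are treated symmetrically.

The \emph{central index} of the link or the main block of row $j$ is $j$, and its centre is $z=0$. The upper satellites have central index $j+2$, and their centres are distinct roots of $W_{j+1}$. For a block with central index $i$, multiply the roots of $\sA,\sB,\sC$ by the radius and add the centre. We declare the results to be roots of $W_{i-1},W_i,W_{i+1}$ respectively, with the following conventions.
\begin{itemize}
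\item The polynomial $\sA$ of link $j+2$ equals the polynomial $\sC$ of link $j$, and their roots are used only once.
\item For link $0$, the polynomial $\sA$ is the reduction of $z(z-\beta)$. Its roots are supplied by $G$.
\item For the main block of a half row, $\sA$ has the root $0$, which is supplied by $G$.
\item An upper satellite has $\sA=z$. Its root is already a root of $W_{j+1}$.
\end{itemize}
The degree of $W_i$ is then $m_i$, so Step 1 produces a section $f$.

\smallskip
{\em Step 3. The dominant terms.} Fix a cluster, and let $\varrho$ be the radius of its links or of its main block. Substitute $y'=G/y$ in $f$. Let $N_i$ be the supremum norm of the coefficient of index $i$ on the disc $|z|\leq r$, where $|\varrho|\leq r<1$. For $i_0\leq i\leq i_1$ we have
$$N_i=|\Lambda_i|r^{\bar m_i},\qquad\bar m_i=m_i+e\max(i^*-i,0).$$
For occupied $i$ put $\theta_i=N_{i-1}N_{i+1}/N_i^2$.

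If $i$ is the central index of a link or of the main block, then $\theta_i\leq1$, with equality exactly for $r=|\varrho|$. At the other occupied indices $\bar m_{i-1}+\bar m_{i+1}-2\bar m_i\geq0$, so $\theta_i<1$. Indeed, in a chain this follows from $b_j\geq4$. On the upper side of a main cluster these numbers are $b+3\sigma^+-2c$, $c-5\sigma^+$ and $\sigma^+$. On the lower side they are the symmetric ones, or $b+2-2a$ in a half row.

So the $N_i$ are log-concave, and the values $|y|=N_i/N_{i+1}$ lie in the core. For a given $|y|$ in the core, the maximal terms of $f$ are one term, two consecutive terms, or the three terms of a block. The last case occurs only for $r=|\varrho|$. For $r=|\varrho|$, if the central term of a link or main block is maximal, then all its three terms are.

Now take a disc of radius $r=\delta|\varrho|$ around the centre of an upper satellite, with $|\varrho'|\leq r\leq|\varrho|$. The norms $N_{j+1},\dots,N_{j+4}$ get multiplied by $\delta,\delta^3,\delta,1$. The norms $N_i$ with $i\leq j$ do not increase, and we keep their old values as upper bounds. Then $\theta_j,\theta_{j+1},\theta_{j+3}$ get multiplied by $\delta$. The ratio $\theta_{j+2}$ gets multiplied by $\delta^{-4}$, and it reaches $1$ exactly for $r=|\varrho'|$. So whenever the term $j+2$ is maximal, only the terms $j+1,j+2,j+3$ can be maximal. All three are maximal together only for $r=|\varrho'|$.

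Thus each block has a region, given by the disc with its centre and radius and by one value of $|y|$, on which its three terms dominate. After rescaling $z$, $y$ and $f$, the reduction of $f$ on this region is
\begin{equation}\label{reduction}
\sA y^{-1}+\sB+\kappa\,\sC y.
\end{equation}
For link $j$, the number $\kappa=\kappa_j$ is a non-zero constant times the reduction of $\gamma_j$. For a main block, $\kappa$ depends only on the $\gamma_j$. For a satellite, it depends only on the $\gamma_j$ and on the main block.

\smallskip
{\em Step 4. The prescribed singularities.} We first make \eqref{reduction} equal to the given blocks, up to the affine group. This group is transitive on pairs of distinct points. So we can normalize the links, in increasing order, to satisfy the conventions of Step 2. Their $\kappa_j$ determine values of the $\gamma_j$. Rescaling all the odd links by a common factor $\alpha$ multiplies each of their $\kappa_j$ by $\alpha^{4-2b_j}$. Hence we can achieve \eqref{gamma}. Then we normalize the main blocks, and after them the satellites. A translation puts a root at $0$ where this is required, and a rescaling gives the required $\kappa$.

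Let $\mathbf s$ be local coordinates, centred at these values, on the space of all the polynomials $\sA,\sB,\sC$ and all the $\gamma_j$, subject to the conventions and to \eqref{gamma}. Near each singular point of a block, the rescaled $f$ is a formal deformation of that singularity. Its parameters are $\mathbf s$ and a root of $u$.

We claim that the derivatives with respect to $\mathbf s$, at $u=0$, span the sum of all the Tjurina algebras. The map is block triangular for the order links, main blocks, satellites, so we check each group.

For a link with $\sA$ fixed, the variations of $(\sB,\sC,\kappa)$ map isomorphically onto $T^1$, by (B3). So, if we ignore \eqref{gamma}, the map for all links together is surjective. Its kernel contains the common rescaling of the odd links, which is transversal to \eqref{gamma}. Hence it remains surjective on \eqref{gamma}. For a main block or a satellite, (B3) gives surjectivity even when $\kappa$ and one root are kept fixed, since the affine group moves these two quantities independently. This proves the claim.

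By versality and the implicit function theorem there is a solution $\mathbf s=\mathbf s(u)$, with $\mathbf s(0)=0$, along which all these deformations are trivial. Let $C\subset X$ be the corresponding curve $f=0$. Exactly one singular point of $C$ reduces to each singular point of a block, and it has the same type. The derivatives of $f$ with respect to $\mathbf s$ are sections of $\cL$. The changes of coordinates only contribute elements of the Tjurina ideals. So, by Nakayama's lemma, $H^0(X,\cL)$ surjects onto the Tjurina algebras of these points.

\smallskip
{\em Step 5. There are no other singular points.} Let $Q\in C$. We use the following fact repeatedly. Suppose that, on a region with smooth reduction containing $Q$, the reduction of the normalized $f$ or its differential is non-zero at the reduction of $Q$. Then $Q$ is not a singular point of $C$.

Suppose that $Q$ reduces to a point off $E$. The reduction of $f$ is $\tilde P_0^0$ on $R_2\setminus E$ and $\tilde P^0_J$ on $R_1\setminus E$. Each of these defines a union of fibres, together with one section on $R_1$ if $q$ is odd. A fibre occurs only if its sites in the row $0$, respectively $J$, are occupied. The fibre $\Phi_0$ of the odd chain is smooth and occurs with multiplicity one. Every other fibre that occurs is a fibre of a cluster, and the points reducing to it off $E$ lie in the core.

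Suppose that $Q$ reduces to a point of $E$. One or two consecutive terms of \eqref{local} have maximal Gauss norm. If their sites are unoccupied, their coefficients are units and $Q$ is not singular. Otherwise $Q$ lies in the core of the cluster occupying one of these sites. This cluster is unique by (P2), so the cores are disjoint.

We may thus assume that $Q=(z_0,y_0,y'_0)$ lies in a core. Put $r=\max(|z_0|,|\varrho|)$. First assume $|G(z_0)|=r^e$. Then the region $|z|\leq r$, $|y|=|y_0|$ lies in the core, and we apply Step 3 to it.

If $r>|\varrho|$, the reduction of $f$ is a monomial or a sum of two monomials of consecutive degrees in $y$. The reduction of $z_0$ is non-zero, so $Q$ is not singular. If $r=|\varrho|$ and three terms are maximal, the reduction is a block. Then $Q$ is singular only if it is one of the points of Step 4. If $r=|\varrho|$ and at most two terms are maximal, then $Q$ can be singular only at a multiple root of a single maximal coefficient, or at a common root of two. By (B2) and Step 3, this happens only if the central term of a satellite is maximal and $z_0$ reduces to the centre of that satellite.

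In this last case we may assume that the satellite is an upper one. Shrink the disc around its centre, down to the smallest radius $r'\geq|\varrho'|$ for which it contains $z_0$. Suppose that the term $j+2$ is still maximal. Then we get either at most two monomials or the satellite block, and we conclude as before. Otherwise the term $j+2$ ceases to be maximal at some radius greater than $r'$. For a slightly smaller radius, one of the terms $j+1,j+3$ is the only maximal term. Its coefficient has just one simple root in the disc, so $Q$ is not singular.

It remains to treat the case $|G(z_0)|<r^e$. Here $r=|\varrho|$. Rescale so that the block with central index $i^*$ lies at $|z|\leq1$, $|y|=|y'|=1$. Then $z_0$ reduces to a simple root of the reduction $\bar G$ of $G$. Write $\sA=\bar G\sA^\flat$. By (B2), $\sA^\flat$ does not vanish at this root. There are three possibilities.
\begin{itemize}
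\item If $|y_0|\geq1$, the region $|z|\leq1$, $|y|=|y_0|$ lies in the core, and the preceding argument applies.
\item If $|y_0|<1$ and $|y_0'|\leq1$, use the region $|z|,|y|,|y'|\leq1$. There $f$ reduces to $\sA^\flat y'+\sB+\kappa\sC y$ on the smooth surface $yy'=\bar G$. Its derivative along the line $y=0$ through the reduction of $Q$ is non-zero.
\item If $|y_0'|>1$, use the region $|z|\leq1$, $|y'|=|y'_0|$. Only the terms $i^*-1$ and $i^*-2$ can be maximal, and the coefficient of a maximal term does not vanish at the reduction of $z_0$.
\end{itemize}
So $C$ has exactly the singular points found in Step 4. In particular it is reduced, and it is regular of type $\Sigma$.
\end{proof}

To apply Lemma \ref{addfibre} we need a complement. When $q$ is odd, we call \emph{lines} the members of the ruling of $R_1=\PP^1\times\PP^1$ other than $|F_1|$.

\begin{corollary}\label{transversal}
In Theorem \ref{glue}, assume that $q$ is odd and that there are no satellites. Let $\Gamma\subset X$ be a curve whose reduction is a reduced Cartier divisor $\Gamma_0\subset\cX_0$, made of lines and of fibres of $R_2$. Assume that $\Gamma_0$ meets $E$ transversally, away from the zeros of the $P_j^0$. Assume also that the lines are transversal to the support of the divisor of $\tilde P_J^0|_{R_1}$. Then $\Gamma$ is transversal to the curve $C$ constructed above.
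\end{corollary}
\begin{proof}
No point of $C\cap\Gamma$ reduces to $R_2\setminus E$. Near $E$ the function $v$ is a coordinate on $\Gamma$. At a zero of $f|_\Gamma$ exactly two consecutive terms of \eqref{local} dominate, so the zero is simple.

On $R_1\setminus E$ we only have to consider a point where a line meets a fibre contained in the divisor of $\tilde P_J^0$. This fibre lies between two occupied indices of a cluster. One of them is the central index $i$ of a block of row $J$. Say that the other is $i+1$; the other case is symmetric, with $y'$ in place of $y$.

Near the point, $\Gamma$ is a graph over the $z$-disc with $|y|$ constant. For this value of $|y|$ and $|z|\leq|\varrho|$, the terms $i,i+1,i+2$ have norms proportional to
$$|\varrho|^b,\qquad|\varrho|^{m_{i+1}},\qquad|\eps_J|=|\varrho|^{2b-a-c}.$$
Since $m_{i+1}<b\leq2b-a-c$, the term $i+1$ is the only maximal one. By (B2), $f|_\Gamma$ has $m_{i+1}$ distinct zeros there. The fibre has multiplicity at most $m_{i+1}$ in the divisor of $\tilde P_J^0$. So these are all the zeros, and they are simple.
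\end{proof}

\section{Curves with $A_k$ and $D_k$-singularities on general $K3$ surfaces}\label{K3}
We now prove Theorem \ref{main}. Put $N=n(p-1)$, so that $\dim|nH|=nN+1$ and $n\leq N/2$. Fix an elliptic curve $E$ and distinct $L_1,L_2\in\Pic^2(E)$, which will be the restrictions of $F_1,F_2$. Put $\tau=L_2-L_1$. We write line bundles on $R_1\cup R_2$ as pairs, and we use two degenerations.

\smallskip
{\em The odd degeneration.} Let $q$ be odd, with $q<n$ or $q=n=1$, and put $m=n-q$. Take $\tau$ general if $m=0$, and of order $m(p-1)$ if $m>0$. Then $M=L_2+(p-1)\tau$ differs from $L_1$, because $p\tau\neq0$. Embed $E$ in $R_1=\PP^1\times\PP^1$ by $L_1$ and $M$, and denote also by $M$ the class of a line. Put
$$H=(M+(p-1)F_1,\ pF_2),\qquad\Gamma=(mM,\ mF_2),$$
$$\cL=nH-\Gamma=(qM+NF_1,\ (N+q)F_2).$$
Here $\delta_j=2N+2q-8j$, $\sum\ell_j=qN+1$, $\cL^2=2qN$ and $\cL\cdot\Gamma=mN$.

\smallskip
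{\em The even degeneration.} Let $n\geq2$, let $\tau$ be general, and put $p'=\lfloor(p-1)/2\rfloor$. Let $R_1$ be a blow-up of $\PP^1\times\PP^1$ at $8$ points of $E$ if $p$ is odd, and at $6$ points if $p$ is even, such that $\cO_{R_1}(E)|_E=\lfloor p/2\rfloor L_2-p'L_1$. Put
$$H=(E+p'F_1,\ \lfloor p/2\rfloor F_2),\qquad\cL=nH.$$
Here $q=2n$ and $\delta_j=2np'+(n-j)E^2$, where $E^2\in\{0,2\}$ is computed on $R_1$. So $\sum\ell_j=nN$.

\smallskip
In both cases $H^2=2p-2$, the assumptions on $\cL$ made in Section \ref{gluing} hold, and
\begin{equation}\label{sizes}
\ell_j\geq N/3,\qquad|\delta_j-\delta_{j+1}|\leq8.
\end{equation}
The bundles $\cL_j|_E$ depend only on $L_1$ and $L_2$. So plans and placements can be chosen before the blown-up points.

\begin{lemma}\label{family}
In either degeneration, let a balanced plan with a placement be given. Then there is an adapted family $\cX$ to which $H$ and $\cL$ extend, and $H$ is indivisible on its smooth fibres.

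In the odd degeneration with $m>0$ and no satellites, we may also arrange that $X$ contains an irreducible curve in $|\Gamma|$ with one node, transversal to the curve of Theorem \ref{glue}.
\end{lemma}
\begin{proof}
Embed $E$ in $\PP^1\times\PP^1$ by $L_2$ and another $M'\in\Pic^2(E)$. Let $R_2$ be the blow-up at $8+(E^2)_{R_1}\geq8$ points of $E$. One point lies on the fibre which must have two components. If $J\geq1$, two more are the two points of the fibre which must have three components. The remaining points are general, and we call them spare. Choose $M'$ so that the two normal bundles of $E$ are dual, that is, so that $\cX_0$ is $d$-semistable. In the even degeneration, construct $R_1$ in the same way, with one prescribed point.

Take ample classes on $R_1$ and $R_2$ with the same degree on $E$. We take the second of the form $\alpha M'+\beta F_2-\sum a_ie_i$, where the $e_i$ are the exceptional curves and $\beta\gg\alpha\gg a_i>0$. The two classes agree on $E$ after one linear condition on the blown-up points, in which each point has a non-zero coefficient. We impose it by moving one spare point. This gives an ample bundle $\mathcal A$ on $\cX_0$.

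By Friedman's theorem \cite[Theorem 5.10]{F}, the versal deformation space of $\cX_0$ has a smooth $20$-dimensional component with smooth total space. A smooth divisor $t=0$ in it parametrizes the locally trivial $d$-semistable deformations, and the other fibres are $K3$ surfaces. Since $h^1(\cO)=0$ and $h^2(\cO)=1$, a line bundle extends exactly over the zero locus of one function. On $t=0$ this function measures the difference in $\Pic^0(E)$ of the two restrictions to $E$. That difference is linear in the classes of the rulings and the blown-up points.

The classes $(E,-E)$, $H$, $\mathcal A$, and $\Gamma$ if it is present and non-zero, are linearly independent. So the locus where our bundles extend is smooth and transversal to $t=0$. Inside it, and inside $t=0$, take a curve with parameter $\rho$ along which one blown-up point moves with non-zero speed, while $M'$ and a spare point are adjusted. If $J\geq1$, the moving point is one of the two on the three-component fibre. Extend this curve to a smooth surface in the same locus, transversal to $t=0$. This gives $\cX$.

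A pair of classes with equal degrees on $E$ gives an integral cohomology class on the nearby fibres. In the odd degeneration, the pair $(F_1,F_2)$ has product $1$ with $H$. In the even one, a pair of exceptional curves does. So $H$ is indivisible.

Let $m>0$. The involutions of $|M|$ and $|L_2|$ generate a dihedral group of order $2m$. The quotient $E\to\PP^1$ extends to a map $\cX_0\to\PP^1$, and $\Gamma$ is the pull-back of $\cO(1)$. A ratio of two sections of $\Gamma$ is invariant under the group, so $h^0(\cX_0,\Gamma)=2=\chi(\Gamma)$. As $h^2=0$, we get $h^1=0$, and the map extends to $\cX$.

Let $\Gamma_0$ be the fibre containing the exceptional curve of a general spare point. The $P_j^0$ and $\tilde P_J^0|_{R_1}$ do not depend on that point. So $\Gamma_0$ satisfies the hypotheses of Corollary \ref{transversal}. Its only singular point off $E$ is a non-degenerate critical point of the map, and this lifts to $X$. The fibre through the lifted point is connected and has exactly one node. It is irreducible, since two components meeting once would have self-intersection $-1$.
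\end{proof}

In the next two lemmas all implied constants are absolute. The \emph{weight} of a sublist is the sum of its Milnor numbers.

\begin{lemma}\label{balance}
Consider either degeneration with $q\geq3$. Let $\Sigma$ be a list with $\mu(\Sigma)=\sum\ell_j$ if $q$ is odd, and $\mu(\Sigma)=\sum\ell_j+1$ if $q$ is even. Assume that $\nu(\Sigma)\geq\mu(\Sigma)/20$. If $q$ is odd, assume also that $\Sigma$ has at least $\mu(\Sigma)/3$ nodes. Let $K$ be the largest Milnor number in $\Sigma$.

If $N/K$ exceeds an absolute constant, there is a balanced plan of type $\Sigma$ whose main blocks have $b\geq N/10$. Moreover, either it has no satellites, or $q$ is even and all main blocks have $a=c\geq N/100$ and $\sigma^\pm\leq a/30$.
\end{lemma}
\begin{proof}
Divide the singularities into three kinds: nodes, ordinary triple points, and the rest. Consider four additive functions on lists: the weight of each kind, and $d$.

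Steinitz's lemma \cite{GS} states that vectors of norm at most one in $\mathbb R^r$ with sum zero can be ordered so that all partial sums have norm at most $r$. So we can order $\Sigma$ in such a way that each of the four functions $\phi$ satisfies
\begin{equation}\label{steinitz}
\phi(\Sigma')=\frac{\phi(\Sigma)}{\mu(\Sigma)}\,\mu(\Sigma')+O(K)
\end{equation}
on every segment $\Sigma'$. Let $K'$ be a large absolute multiple of $K$. Cut $\Sigma$ into consecutive segments $\Sigma_0,\dots,\Sigma_J$ such that, for $j<J$, the weight of $\Sigma_0\cup\dots\cup\Sigma_j$ is within $K$ of $\ell_0+\dots+\ell_j+K'$.

By \eqref{sizes} and \eqref{steinitz}, each $\Sigma_j$ has at least nine members which are not nodes. Among them are two of type $D$ or seven of type $A$. By Lemma \ref{blocks}, these two or seven are the type of a link. The rest of $\Sigma_j$ is the type of a main block with $a=c=d$, where $d$ is its number of members of type $D$. In a half row with $d=0$ we take $(a,c)=(1,0)$ instead. This defines a plan without satellites.

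A block of weight $\mu$ contributes the following total load: $\mu+1$ for the main block of a full row, $\mu$ for that of a half row, $\mu$ for link $1$, and $\mu-1$ for each of the other $J$ links. So the total load of the plan is $\sum\ell_j$.

For $j<J$, let $\Delta_j$ be the load of the rows $0,\dots,j$ minus $\ell_0+\dots+\ell_j$. Put $\vartheta=d(\Sigma)/\mu(\Sigma)\leq1/4$. The main block of row $j$ puts the load $\vartheta\delta_j+O(K)$ on row $j+1$, plus $2\vartheta K'$ if $j=0$. The main block of row $j+1$ puts the load $\vartheta\delta_{j+1}+O(K)$ on row $j$. If $j+1=J$, this last load is diminished by $2\vartheta K'$ for even $q$ and by $\vartheta K'$ for odd $q$. The two corrections occur together only when $q=3$. Hence, by \eqref{sizes},
$$K'/4-O(K)\leq\Delta_j\leq K'+O(K).$$
We fix the ratio $K'/K$ so that $0\leq\Delta_j\leq2K'$. It remains to move a load $\Delta_j=O(K)$ from row $j$ to row $j+1$, for every $j<J$. One of the three kinds has weight at least $\mu(\Sigma)/3$. It then has weight at least $N/9-O(K)$ in every main block.

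{\em Nodes.} We always use this case if $q$ is odd. Move $\Delta_j$ nodes from the main block of row $j$ to that of row $j+1$.

{\em The third kind.} Increase $c$ and decrease $b$ by $\Delta_j$ in the main block of row $j$. A singularity of the third kind has $s\geq\mu/5$. So each main block has $s\geq N/45-O(K)$, while $l=a+c-2d=O(K)$. Thus Lemma \ref{blocks} applies, and $b-2\max(a,c)\geq s+1-3l\geq0$.

{\em Triple points.} Remove $\Delta_j$ triple points from the main block of row $j+1$, keeping $a=c=d$. If $j\geq1$, make them upper satellites of the main block of row $j-1$. If $j=0$, make them lower satellites of the main block of row $1$. For each of them, the loads $(1,2,1)$ on the rows $j,j+1,\row{j+2}$ are replaced by $(0,3,1)$. Every main block keeps $a=c\geq N/36-O(K)$, and $\sigma^\pm=O(K)$.

In each case we obtain a balanced plan. Finally, a main block of weight $\mu$ has $b\geq(\mu+1)/2\geq N/6-O(K)$.
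\end{proof}

\begin{lemma}\label{place}
If $N$ and the order of $\tau$ exceed an absolute constant, the plan of Lemma \ref{balance} has a placement.
\end{lemma}
\begin{proof}
Assign a fixed point of $\iota_2$ to the odd chain. Assign general points to the even chain and to the main clusters of the half rows. Let $1,\dots,J'$ be the full rows, and let $\xi=(\xi_j)\in E^{J'}$ be the points of their main clusters. Condition (P3) reads $\Pi\xi=\text{const}$.

We claim the following. Suppose that $w\Pi=e\chi$, where $w\neq0$ and $\chi$ are integer row vectors, $\sum|\chi_j|\leq2$, and $e\geq0$ is an integer. Then $e\geq N/400$.

Extend $w$ to an odd $q$-periodic function on $\ZZ$, so that it vanishes on the half rows. Then $(w\Pi)_j=\sum_im_iw_i$, where the $m_i$ are the multiplicities of the main cluster of row $j$.

If there are no satellites, take the smallest $j\geq1$ with $|w_j|$ maximal. Then
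$$2e\geq|(w\Pi)_j|\geq(b-a-c)|w_j|+a\geq b-c\geq b/2\geq N/20.$$

If there are satellites, then $q=2J$ and $w_0=w_J=0$. Put $g_i=w_i+w_{i+1}$ and $\mathcal E=\sum_{i=0}^{J-1}g_i^2$. Since the $g_i$ are integers, $\mathcal E\geq\max|w_j|$. We have
$$\sum_{j=1}^{J-1}w_j(w_{j-1}+2w_j+w_{j+1})=\mathcal E$$
and
$$w_j(3w_{j+2}+w_{j+3})=2w_j^2+w_j(2g_{j+1}-2g_j+g_{j+2})\geq-\tfrac98(g_j^2+g_{j+1}^2+g_{j+2}^2).$$
The symmetric estimate holds on the lower side. The sum of the $g_i^2$ over a period is $2\mathcal E$. Let $a_j$ be the common value of $a$ and $c$ in row $j$. Using $b\geq2a_j$ and $\sigma^\pm\leq a_j/30$, we get
$$\frac{2e\max|w_j|}{\min a_j}\geq\sum_j\frac{w_j(w\Pi)_j}{a_j}\geq\Big(1-\frac2{30}\cdot\frac98\cdot6\Big)\mathcal E\geq\frac12\max|w_j|.$$
This proves the claim.

Taking $e=0$ gives (P4). So the solutions of (P3) form a coset of the finite group $\ker\Pi=\operatorname{Hom}(\ZZ^{J'}/\ZZ^{J'}\Pi,E)$. A non-zero $\chi$ with $\sum|\chi_j|\leq2$ has order $e\geq N/400$ in $\ZZ^{J'}/\ZZ^{J'}\Pi$, and it maps $\ker\Pi$ onto $E[e]$. Hence an equation $\chi\cdot\xi=\text{const}$ holds for a fraction $O(N^{-2})$ of the solutions.

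Conditions (P1) and (P2) exclude certain equalities between points of $E$. Those which do not involve $\xi$ fail by our general choices and because $\tau$ has large order. The others have the form $\xi_j=\text{const}$, $2\xi_j=\text{const}$, or $\xi_j\pm\xi_{j'}=\text{const}$ with $0<|j-j'|\leq8$. There are $O(1)$ of them for each $j$, so $O(N)$ in all. Together they exclude a fraction $O(1/N)$ of the solutions, and some solution remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is necessary, since the equation of $C$ lies in the kernel of $H^0(S,nH)\to T^1_C$. For the converse, nodes of a regular curve can be smoothed, and regular curves are irreducible by Lemma \ref{general}. So we may add nodes and assume that $\mu(\Sigma)=nN+1$. Put $\nu=\nu(\Sigma)$. If $\nu=0$, the required curve is a nodal rational curve. It exists by \cite{C} and is regular by \cite{T}. So let $\nu>0$.

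We first show that it is enough to find a balanced plan with a placement, either of type $\Sigma$ in the even degeneration, or of type $\Sigma'$ in an odd one. Here $\Sigma'$ is $\Sigma$ with $mN$ nodes removed, so that $\mu(\Sigma')=qN+1=\dim|\cL|$. Given such a plan, Lemma \ref{family} and Theorem \ref{glue} provide a regular curve of that type in $|\cL|$ on $X$. Our plans in the odd degeneration will have no satellites. So for $m>0$ we also get a transversal nodal curve in $|\Gamma|$. The existence of these curves is a constructible condition, and $X$ is defined over the field of convergent Laurent series in $u$. So they also exist on the complex fibres for small $u\neq0$. There $h^1(\cL)=0$ by Lemma \ref{lift}, and we conclude by Lemmas \ref{general} and \ref{addfibre}.

\smallskip
{\em The case $\nu\leq N+1$, with $\nu\leq4$ if $(p,n)=(3,2)$.} This covers (a) and (c). Use the odd degeneration with $q=1$, so that $J=0$ and $\ell_0=N+1$. Let $d=d(\Sigma)$. By Lemma \ref{blocks} there is a block of type $\Sigma'$ with $(a,c)=(d,d)$ if $d\geq1$, and with $(a,c)=(1,0)$ if $d=0$. It satisfies $b\geq2\max(a,c)$, and its load is $a-1+b+c=N+1$. So it is a balanced plan.

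Assign to it a general point $x\in E$. Conditions (P3) and (P4) are empty. We have $[x,i]=[x,i']$ exactly when the order of $\tau$ divides $i-i'$. So (P1) and (P2) hold if this order is at least $i_1-i_0$. Now $i_1-i_0$ equals $2$, $3$ or $4$ according as $d=0$, $d=1$ or $d\geq2$. The order of $\tau$ is infinite for $n=1$ and equals $(n-1)(p-1)$ otherwise. This is at least $4$ unless $(p,n)$ is $(4,2)$ or $(3,2)$.

For $(4,2)$ the order is $3$, and $\nu\leq7$ forces $d\leq1$. For $(3,2)$ the order is $2$, which suffices if $d=0$. The only list left is one ordinary triple point and five nodes, for $(p,n)=(3,2)$. A regular curve with these singularities is given by \cite[Theorem 1.1]{G}.

\smallskip
{\em The case $\nu>N+1$, under hypothesis} (b). We take $c$ so small that Lemmas \ref{balance} and \ref{place} apply. In particular $N$ is large, so $(p,n)\neq(3,2)$, and the previous case covers the lists in (b) with $\nu\leq N+1$. We have $n\geq2$. Let $q$ be the least odd integer with $qN\geq2\nu$. Then $q\geq3$ and $\nu>(q-2)N/2\geq qN/6$.

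If $q\leq n/2$, use the odd degeneration with this $q$. Nodes make up at least half the weight of $\Sigma'$, and $\nu\geq\mu(\Sigma')/20$. The order of $\tau$ is $(n-q)(p-1)\geq N/2$. Lemmas \ref{balance} and \ref{place} give a balanced plan of type $\Sigma'$ without satellites, and a placement.

If $q>n/2$, then $\nu>nN/12\geq\mu(\Sigma)/20$. In this case we use the even degeneration. The same lemmas give a balanced plan of type $\Sigma$ and a placement.
\end{proof}

\begin{corollary}\label{triple}
Let $(S,H)$ be general of genus $p\geq3$, and assume that $n=1$ or $n(p-1)\geq4/c$. Let $r\geq0$. Then $|nH|$ contains a regular irreducible curve of geometric genus $g$, with $r$ ordinary triple points and only nodes as further singularities, if and only if
$$r\leq g\leq p_a(nH)-3r.$$
\end{corollary}
\begin{proof}
Such a curve has $p_a(nH)-3r-g$ nodes, so its total Milnor number is $p_a(nH)+r-g$. Apply Theorem \ref{main}.
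\end{proof}

For $(p,n)=(4,1)$ and $r=g=1$, this gives a regular elliptic curve with a triple point, which is the case left out in \cite{G}.

\begin{remark}\label{open}
Theorem \ref{main} answers Problem 1 for singularities of types $A$ and $D$ in the primitive linear system. For singularities of these types with Milnor number below a fixed bound, it answers it for all but finitely many pairs $(p,n)$ with $p\geq3$. It does not answer the problem in full.

First, the constant $c$ is effective but small, and we have not computed it. Second, a block uses only three rows, so its weight is $O(np)$. For large $n$ the method therefore cannot produce a single singularity with Milnor number of order $n^2p$. Third, blocks have degree two in $y$, so they cannot carry the singularities $E_6$, $E_7$ and $E_8$.
\end{remark}

\end{document}
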